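\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\newenvironment{Theorem}{\textsc{Theorem.}}{\par\medskip}
\newenvironment{Proposition}{\textsc{Proposition.}}{\par\medskip}
\newenvironment{Lemma}{\textsc{Lemma.}}{\par\medskip}
\newenvironment{Corollary}{\textsc{Corollary.}}{\par\medskip}
\newenvironment{Definition}{\textsc{Definition.}}{\par}
\newenvironment{Question}{\textsc{Question.}}{\par\medskip}
\newenvironment{Proof}{\par\noindent\textsc{Proof:}}{\hfill$\square$\par\medskip}

\newcommand{\ACf}{\ensuremath{\mathrm{AC}_{\mathrm{fin}}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
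\newcommand{\cP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{Dimension Without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

How much Choice is needed for dimension to be well defined? By the \emph{dimension theorem} for a class of spaces we mean the assertion that any two bases of a space in the class have the same cardinality. The bases are orthonormal bases for Hilbert spaces and Hamel bases for vector spaces. Let \ACf{} be the statement that every family of nonempty finite sets has a choice function. Our answer has two parts.

(1) \ACf{} implies the dimension theorem for Hilbert spaces, and for vector spaces over $\Q$, $\R$, $\C$, or any other subfield of $\C$. In the form that asks for bijections simultaneously for a family of spaces, each of these theorems is \emph{equivalent} to \ACf{} (Theorem~\ref{Equiv}). Behind this is a theorem of ZF: if $Y$ can be linearly ordered, then $\ell^2(X)$ embeds isometrically in $\ell^2(Y)$ exactly when $X$ injects into $Y$ (Theorem~\ref{Hilbert}). The result for Hamel bases is deduced from the one for Hilbert spaces.

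(2) In positive characteristic much stronger assumptions do not suffice. There is a model of ZF in which Dependent Choice (DC) holds, every set can be linearly ordered, and the dimension theorem fails over every field of positive characteristic (Theorem~\ref{CharP}). So the set-theoretic strength of this basic theorem of linear algebra depends on the field. The cause is the failure of Kaplansky's direct finiteness conjecture, established in 2026.

L\"auchli \cite{Lau} showed that the dimension theorem for vector spaces is not provable in ZF. Halpern \cite{Hal} derived it, for all fields, from the Boolean Prime Ideal Theorem (BPI), using the marriage theorem. BPI has remained the standard upper bound, also for the rank of a free group \cite{Kle}; whether it is necessary is asked, for instance, in \cite{For}. Recall that BPI implies that every set can be linearly ordered, that this implies \ACf, and that neither implication reverses \cite[Chapter~7]{Jec}.

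For Hilbert spaces the subject was taken up by Blackadar, Farah, and Karagila \cite{BFK}. They showed that orthogonal dimension need not be unique, and that it is unique when one basis is well-orderable or strongly amorphous. They left open the set-theoretic meaning of the relation ``$\ell^2(X)$ embeds in $\ell^2(Y)$'' \cite[\S9.2]{BFK}. Part (1) determines this relation whenever one can choose from the finite subsets of $Y$. We also answer the question that motivated \cite{BFK}: it is consistent with ZF that $\cB(\calH)$ is stably finite and has no tracial state (Theorem~\ref{NoTrace}).

\textbf{Caution:} We work in ZF, except when constructing models. Knowing that an injection exists for each $k$ does not provide a sequence of injections. We therefore call a statement \emph{effective} if its proof defines the object in the conclusion, by a single formula, from the objects in the hypothesis. An effective statement can be applied to a whole indexed family of data at once. The Schr\"oder--Bernstein Theorem is an example.

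\tableofcontents

\subsection*{Brief Summary}
Section~\ref{S.Arith} contains effective versions of some laws of cardinal arithmetic. In Section~\ref{S.Orth} we use them to turn the squared matrix entries of an isometry into an injection. Section~\ref{S.Lin} treats Hamel bases by exhausting a change-of-basis matrix with bounded operators, and proves the equivalence with \ACf. In Section~\ref{S.CharP} we convert a one-sided inverse in a group algebra into a vector space with bases indexed by $Y$ and by $Y\times\omega$. Section~\ref{S.Trace}, on tracial states, is independent of the earlier ones. The models are built in Section~\ref{S.Models}, and Section~\ref{S.Problems} records what we have not been able to decide.

\section{Adding and Dividing Without Choice}\label{S.Arith}

The laws in this section are essentially due to Lindenbaum and Tarski. Division by a natural number is in \cite{TarC} (see also \cite{DQ}), and the infinitary laws belong to the theory of cardinal algebras \cite{TarA}. We need them in effective form, so we give proofs.

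\para We write $A+B$ and $\sum_kA_k$ for disjoint unions, and $kA=A\times k$ for $k\leq\omega$. In a hypothesis, $A\leq B$ means that an injection from $A$ to $B$ is given; in a conclusion it means that one is constructed. Everything in this section is effective.

\para\label{Absorb}
\begin{Lemma}
\begin{enumerate}
\item[(i)] If $C+A\leq C+B$, there is $A'\subseteq A$ with $A\leq B+A'$ and $\omega A'\leq C$. If $C+A\leq C$, then $\omega A\leq C$.
\item[(ii)] If $\omega A\leq B$, then $B+A\leq B$.
\item[(iii)] If $\omega A_k\leq B$ for every $k\in\omega$, then $\omega\sum_kA_k\leq B$.
\item[(iv)] If $\omega A\leq dB$, where $1\leq d<\omega$, then $\omega A\leq B$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
(i) Let $f$ be the injection, and take $A,B,C$ disjoint. For $a\in A$ follow $f(a),f^2(a),\dots$ for as long as these points lie in $C$. Since $f$ is injective and omits $A$, the trajectories are disjoint and have no repetitions. Let $A'$ consist of the points whose trajectories never reach $B$. If $B=\emptyset$, then $A'=A$.

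(ii) Let $j$ be the injection. Send $a\in A$ to $j(a,0)$, send $j(a,n)$ to $j(a,n+1)$, and fix the other points of $B$.

(iii) Since $\omega\times\omega$ is countable, (ii) gives injections $g_k\colon B+\omega A_k\to B$. Send $z\in\omega A_k$ to $g_0g_1\cdots g_k(z)$. For $j<k$ the images of $\omega A_j$ and $\omega A_k$ are disjoint, because $g_j[\omega A_j]$ and $g_j[B]$ are.

(iv) For $a\in A$ take the least $i<d$ such that infinitely many of the points $(a,n)$ are sent into $B\times\{i\}$. This partitions $A$ into sets $A_i$ with $\omega A_i\leq B$. Now use (iii).
\end{Proof}

The next lemma is the usual exhaustion argument for a countable pseudogroup.

\para\label{Greedy}
\begin{Lemma}
Let $X$ be the union of an increasing sequence $(X_k)$, and suppose that $a_kX_k\leq b_kY$ for all $k$, where $a_k$ and $b_k$ are positive integers. Then there are an increasing sequence of sets $R_k\subseteq X_k$, with union $R$, and sets $Y_k\subseteq Y$, such that
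\[
X\leq Y+R\qquad\text{and}\qquad a_kY_k+a_kR_k\leq b_kY_k\quad\text{for all }k.
\]
\end{Lemma}

\begin{Proof}
Take $X$ and $Y$ disjoint, and let $f_k$ be the given injections. For each $k,i,j$ the relation $f_k(x,i)=(y,j)$ defines a partial injection $x\mapsto y$. Using a fixed enumeration of words, list all finite compositions of these maps and their inverses as $\gamma_0,\gamma_1,\dots$, including the identity of $X+Y$. Call two points \emph{connected} if some $\gamma_n$ takes one to the other. This is an equivalence relation, and $f_k$ maps $a_k(X_k\cap C)$ into $b_k(Y\cap C)$ for every class $C$.

We build a partial injection $h$ from $X$ to $Y$ by recursion on the pairs $(k,n)$, ordered lexicographically. At step $(k,n)$, put $h(x)=\gamma_n(x)$ for every $x\in X_k$ such that $h(x)$ is still undefined and $\gamma_n(x)$ is an element of $Y$ that has not been used. Since $\gamma_n$ is injective, $h$ stays injective.

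Let $R_k$ be the set of points of $X_k$ at which $h$ is undefined after all the steps $(k,n)$. If $x\in R_k$ and $y\in Y$ is connected to $x$, then $y=\gamma_n(x)$ for some $n$. So $y$ had been used before step $(k,n)$, by a point of $X_k$. In particular $h(x)$ is never defined. Thus the $R_k$ increase, $R=X\setminus\operatorname{dom}h$, and $X\leq Y+R$.

Let $C_k$ be the union of the classes that meet $R_k$, and let $Y_k=Y\cap C_k$. Then $h^{-1}$ and the inclusion of $R_k$ give $Y_k+R_k\leq X_k\cap C_k$. Multiply by $a_k$ and compose with $f_k$.
\end{Proof}

\para\label{Union}
\begin{Theorem}
Let $X$ be the union of an increasing sequence $(X_k)$. If $d_kX_k\leq d_kY$ for all $k$, where the $d_k$ are positive integers, then $X\leq Y$.
\end{Theorem}

\begin{Proof}
Apply \ref{Greedy} with $a_k=b_k=d_k$. By \ref{Absorb}(i),
\[
\omega R_k\leq\omega(d_kR_k)\leq d_kY_k\leq d_kY .
\]
So $\omega R_k\leq Y$ by \ref{Absorb}(iv). As $R\leq\sum_kR_k$, \ref{Absorb}(iii) gives $\omega R\leq Y$. Hence $X\leq Y+R\leq Y$ by \ref{Absorb}(ii).
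\end{Proof}

\para\label{Arch}
\begin{Theorem}
If $nX\leq(n+1)Y$ for every $n\geq1$, then $X\leq Y$.
\end{Theorem}

\begin{Proof}
Apply \ref{Greedy} with $X_k=X$, $a_k=k+1$, and $b_k=k+2$. With $C=(k+1)Y_k$ we have $C+(k+1)R_k\leq C+Y_k$. By \ref{Absorb}(i) there is a set $A'$ with
\[
(k+1)R_k\leq Y+A'\qquad\text{and}\qquad\omega A'\leq(k+1)Y .
\]
Parts (iv) and (ii) of \ref{Absorb} give $Y+A'\leq Y$, so $(k+1)R_k\leq Y$. The sets $(k+1)R_k$ increase to $\omega R$. Hence $\omega R\leq Y$ by \ref{Union}, and $X\leq Y+R\leq Y$.
\end{Proof}

\section{Orthogonal Dimension}\label{S.Orth}

We use the definitions of \cite{BFK}. In particular, a sum of nonnegative terms is the supremum of its finite partial sums, and $(\xi_x)_{x\in X}$ is the standard basis of $\ell^2(X)$. Bessel's inequality, Parseval's identity, adjoints, and polar decompositions require no Choice \cite[\S\S2, 3, 7]{BFK}.

\para
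\begin{Definition}
A \emph{selector} for a set $Y$ is a choice function on the nonempty finite subsets of $Y$. A \emph{fractional injection} from $X$ to $Y$ is a function $m\colon X\times Y\to[0,1]$ such that
\[
\sum_{y\in Y}m(x,y)=1\quad(x\in X),\qquad\sum_{x\in X}m(x,y)\leq1\quad(y\in Y).
\]
\end{Definition}

A linear ordering provides a selector, and \ACf{} says that every set has one. A selector orders each finite subset: select a first element, then select a second from the rest, and so on. The following theorem has a counterpart for countable Borel equivalence relations in the work of Chen \cite[\S4.3]{Chen}.

\para\label{Frac}
\begin{Theorem}
Given selectors for $X$ and $Y$ and a fractional injection from $X$ to $Y$, one effectively obtains an injection from $X$ to $Y$.
\end{Theorem}

\begin{Proof}
For $n\geq1$ and $k\geq0$ let
\[
E=E_{n,k}=\{(x,y,i)\in X\times Y\times\omega:\ i<\lfloor(n+1)2^km(x,y)\rfloor\}.
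\]
Let $E_x$ and $E^y$ be the fibres of $E$ over $x\in X$ and $y\in Y$. Each has at most $(n+1)2^k$ elements, and the selectors order all of them. Put
\[
X_{n,k}=\{x\in X:\ |E_x|\geq n2^k\}.
\]
Listing the first $n2^k$ elements of each $E_x$ with $x\in X_{n,k}$, and numbering the elements of each $E^y$, gives
\[
2^k(nX_{n,k})\leq E\leq 2^k\bigl((n+1)Y\bigr).
\]
Fix $n$. Since $\lfloor2t\rfloor\geq2\lfloor t\rfloor$, the ratio $|E_x|/((n+1)2^k)$ is nondecreasing in $k$, and its limit is $\sum_ym(x,y)=1$. So the sets $X_{n,k}$ increase to $X$. By \ref{Union}, $nX\leq(n+1)Y$, effectively in $n$. Now apply \ref{Arch}.
\end{Proof}

\para\label{Hilbert}
\begin{Theorem}
Suppose that $Y$ has a selector, for example that $Y$ can be linearly ordered. Then for every set $X$:
\begin{enumerate}
\item[(i)] There is a linear isometry $\ell^2(X)\to\ell^2(Y)$ if and only if $|X|\leq|Y|$.
\item[(ii)] There is a unitary $\ell^2(X)\to\ell^2(Y)$ if and only if $|X|=|Y|$.
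\end{enumerate}
The injection or bijection is obtained effectively from the operator and the selector.
\end{Theorem}

\begin{Proof}
Only the forward implications need proof. Let $V\colon\ell^2(X)\to\ell^2(Y)$ be a linear isometry.

We first define a selector for $X$. Let $F\subseteq X$ be finite and nonempty. For each $j\geq1$ the set
\[
S_j=\{y\in Y:\ |\langle V\xi_x,\xi_y\rangle|\geq1/j\text{ for some }x\in F\}
\]
is finite. The vectors $V\xi_x$, for $x\in F$, are distinct, so there is a least $j$ for which their restrictions to $S_j$ are distinct. The selector for $Y$ orders $S_j$, which turns these restrictions into tuples in $\R^{2|S_j|}$. Select the $x$ whose tuple is lexicographically least.

By Parseval's identity and Bessel's inequality,
\[
m(x,y)=|\langle V\xi_x,\xi_y\rangle|^2
\]
is a fractional injection. So $X\leq Y$ by \ref{Frac}. If $V$ is unitary, the same argument applies to $V^{-1}$, and the Schr\"oder--Bernstein Theorem gives a bijection.
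\end{Proof}

\para In the notation of \cite[\S9.2]{BFK}, the relations $|X|\preceq|Y|$ and $|X|\leq|Y|$ thus coincide whenever $Y$ has a selector. This covers every set of reals, Dedekind-finite or not. Some assumption on $Y$ is needed, by \cite[Example~6.3.1]{BFK}.

\section{Linear Dimension}\label{S.Lin}

\para\label{Setup} Let $X$ and $Y$ be bases of a vector space over a field $K$. We treat them as disjoint index sets. For $z$ in one basis and $z'$ in the other, let $c(z,z')$ be the coefficient of $z'$ in the expansion of $z$. For $z$ and $z''$ in the same basis,
\begin{equation}\label{Inverse}
\sum_{z'}c(z,z')\,c(z',z'')=\delta_{z,z''}.
\end{equation}
Draw an arrow $z\to z'$ when $c(z,z')\neq0$. Finitely many arrows leave each point, but the arrows entering a point need not even form a well-orderable set. Two points lie in the same \emph{block} if each can be reached from the other along arrows.

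\para\label{Blocks}
\begin{Lemma}
The identities \eqref{Inverse} remain true if $c(z,z')$ is replaced by $0$ whenever $z$ and $z'$ lie in different blocks. Given selectors for $X$ and $Y$, one effectively obtains, for every $z$, an injection $\nu_z$ from the block of $z$ into $\omega$.
\end{Lemma}

\begin{Proof}
If $z$ and $z''$ lie in the same block, so does every $z'$ with $z\to z'\to z''$, and the sum is unchanged. If they lie in different blocks, every term of the new sum is $0$.

The selectors order the arrows leaving each point. So paths starting at $z$ are coded by finite sequences of natural numbers, and hence by natural numbers. Let $\nu_z(z')$ be the least code of a path from $z$ to $z'$.
\end{Proof}

\para\label{Hamel}
\begin{Theorem}
Let $X$ and $Y$ be bases of a vector space over a subfield of $\C$. Given a selector for $Y$, one effectively obtains a bijection between $X$ and $Y$.
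\end{Theorem}

\begin{Proof}
A finite subset of $X$ is ordered lexicographically by its coefficients on the finite union of its supports in $Y$. So $X$ has a selector too. By \ref{Blocks} we may discard all arrows that join different blocks. Define the \emph{height} of a remaining arrow $z\to z'$ to be
\[
\max\{\nu_z(z'),\ \nu_{z'}(z),\ |c(z,z')|\}.
\]
Keep only the arrows of height at most $k$. The resulting matrices have at most $k+1$ nonzero entries in each row and each column, all of modulus at most $k$. By the Cauchy--Schwarz inequality they define bounded operators
\[
T_k\colon\ell^2(X)\to\ell^2(Y),\qquad S_k\colon\ell^2(Y)\to\ell^2(X).
\]

Let $X_k$ be the set of $x\in X$ such that every arrow on a path of length at most $2$ from $x$ has height at most $k$. There are only finitely many such arrows for each $x$, so the sets $X_k$ increase to $X$. By \eqref{Inverse}, $S_kT_k\xi_x=\xi_x$ for $x\in X_k$. Hence the restriction $T$ of $T_k$ to $\ell^2(X_k)$ is bounded below, and $T(T^*T)^{-1/2}$ is an isometry from $\ell^2(X_k)$ into $\ell^2(Y)$.

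Theorem~\ref{Hilbert} gives $X_k\leq Y$, effectively in $k$, and Theorem~\ref{Union} gives $X\leq Y$. By symmetry $Y\leq X$.
\end{Proof}

\para
\begin{Corollary}
\ACf{} implies that any two bases of a free group, or of a free abelian group, have the same cardinality.
\end{Corollary}

\begin{Proof}
Abelianize and tensor with $\Q$.
\end{Proof}

\para\label{Equiv}
\begin{Theorem}
Let $K$ be a subfield of $\C$. The following are equivalent in ZF:
\begin{enumerate}
\item[(i)] \ACf.
\item[(ii)] For every family of Hilbert spaces $\calH_i$, each given with two orthonormal bases $X_i$ and $Y_i$, there is a family of bijections $X_i\to Y_i$.
\item[(iii)] For every family of $K$-vector spaces $V_i$, each given with two bases $X_i$ and $Y_i$, there is a family of bijections $X_i\to Y_i$.
\end{enumerate}
\end{Theorem}

\begin{Proof}
Assume (i), and fix one selector for $\bigcup_iY_i$. Theorems~\ref{Hilbert} and~\ref{Hamel} are effective, so they give (ii) and (iii).

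For (ii) $\Rightarrow$ (i) we use the shift of \cite[Example~6.3.1]{BFK}. Let $A$ be finite and nonempty, and put $\eta_n=|A|^{-1/2}\sum_{a\in A}\xi_{(a,n)}$. Define a unitary
\[
U\colon\ell^2(\omega A)\to\ell^2(\omega A+\{*\})
\]
by $U\eta_0=\xi_*$, $U\eta_{n+1}=\eta_n$, and $U\zeta=\zeta$ for $\zeta$ orthogonal to all $\eta_n$. A bijection from the standard basis of the target to the basis $(U\xi_{(a,n)})$ sends $\xi_*$ to some $U\xi_{(a,n)}$, and so singles out $a\in A$. The construction is effective in $A$, so (ii) provides a choice function for any family of such sets.

The proof of (iii) $\Rightarrow$ (i) is the same, with $\eta_n=\sum_{a\in A}\xi_{(a,n)}$. Since $|A|\neq0$ in $K$, the vectors whose coordinates sum to $0$ on each $A\times\{n\}$ form a complement to the span of the $\eta_n$.
\end{Proof}

For arbitrary fields the block decomposition gives a cruder bound.

\para\label{AllFields}
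\begin{Proposition}
If every family of nonempty, at most countable sets has a choice function, then the dimension theorem holds over every field.
\end{Proposition}

\begin{Proof}
Selectors exist, so by \ref{Blocks} every block $C$ is at most countable. Choose $z\in C$ for each $C$. Then $\nu_z$ enumerates both $X\cap C$ and $Y\cap C$. By \ref{Blocks} these two sets index bases of isomorphic spaces, so they are both infinite or have the same finite size. Match them in the order of enumeration.
\end{Proof}

\section{Positive Characteristic}\label{S.CharP}

Kaplansky proved, by operator-algebraic means, that $ab=1$ implies $ba=1$ in any group algebra over $\C$. In positive characteristic this is now known to be false. We use the following result of OpenAI \cite[Theorem~1.1]{OAI} for $p=2$, and of Bunina, Lee, Miasnikov, and Muliarchyk \cite{BLMM} for odd $p$. Both papers are recent preprints. Our conclusion in characteristic $p$ depends only on the statement for that prime.

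\para\label{Kaplansky}
\begin{Theorem}
For every prime $p$ there are a finitely presented group $\Gamma_p$ and elements $a,b\in\F_p[\Gamma_p]$ with $ab=1$ and $ba\neq1$.
\end{Theorem}

Let $\Gamma=\bigoplus_p\Gamma_p$, let $H=\bigoplus_{n\in\omega}\mathbb Z/2\mathbb Z$, and let $\Lambda=\Gamma\times H$. These groups are countable. We write $K^{(Y)}$ for the $K$-vector space with basis $Y$.

\para\label{Swindle}
\begin{Proposition}
Suppose that $\Lambda$ acts freely on a set $Y\subseteq2^\omega$, and that the set $Y/\Gamma$ of $\Gamma$-orbits can be linearly ordered. Then $K^{(Y)}\cong K^{(\omega Y)}$ for every field $K$ of positive characteristic.
\end{Proposition}

\begin{Proof}
Let $V=K^{(Y)}$, a left $K[\Gamma]$-module. Fix $a,b\in K[\Gamma]$ with $ab=1\neq ba$, and put $e=1-ba$. Then $e$ is a nonzero idempotent and $ae=eb=0$. Let $S\subseteq\Gamma$ be the support of $e$, and fix $s\in S$, with coefficient $e_s$. Write $M\sqsubseteq N$ when linear maps $i\colon M\to N$ and $r\colon N\to M$ with $ri=\mathrm{id}$ have been specified.

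\smallskip\noindent\emph{Step 1: There is a finite partition $Y=B_1\cup\dots\cup B_m$ such that, for each $j$, the sets $Sy$ with $y\in B_j$ are pairwise disjoint.}
This is the colouring argument of \cite{KST}. Join $y$ to $gy$ for $g\in S^{-1}S\setminus\{1\}$. The graph has bounded degree, say at most $m-1$. Let $\sigma(y)$ be the shortest initial segment of $y$ that is not an initial segment of any neighbour of $y$. Neighbours have different values of $\sigma$. Run through the possible values in a fixed order of type $\omega$, and give each point with the current value the least colour in $\{1,\dots,m\}$ not yet given to a neighbour. The $B_j$ are the colour classes.

\smallskip\noindent\emph{Step 2: $V\oplus V\sqsubseteq V$, by maps that preserve the span of each $\Gamma$-orbit.}
For $w\in V$ let
\[
\pi_j(w)=e_s^{-1}\sum_{y\in B_j}w(sy)\,y\in K^{(B_j)},
\]
where $w(z)$ is the coefficient of $z$ in $w$. By Step 1 and freeness, $\pi_j(ey)=y$ for $y\in B_j$. Therefore the maps
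\[
(u,v)\mapsto bu+ev\qquad\text{and}\qquad w\mapsto\bigl(aw,\pi_j(ew)\bigr)
\]
witness $V\oplus K^{(B_j)}\sqsubseteq V$. Compose these for $j=1,\dots,m$.

\smallskip\noindent\emph{Step 3: $K^{(\omega Y)}\sqsubseteq V$.}
The group $H$ acts freely on $Y/\Gamma$. Let $H_n$ be the sum of its first $n$ summands, and let $T_n\subseteq Y$ be the union of those $\Gamma$-orbits that are least in their $H_n$-orbit. The $T_n$ decrease, so the $\Gamma$-invariant sets $A_n=T_n\setminus T_{n+1}$ are pairwise disjoint.

Each $H_{n+1}$-orbit in $Y/\Gamma$ consists of two $H_n$-orbits, so exactly one of its members is contained in $A_n$. Thus $(y,h)\mapsto hy$ is a bijection from $A_n\times H_{n+1}$ to $Y$. Put $M_n=K^{(A_n)}$. The maps of Step 2 restrict to give $M_n\oplus M_n\sqsubseteq M_n$. Iterating, we obtain effectively in $n$
\[
V\cong M_n^{2^{n+1}}\sqsubseteq M_n .
\]
Taking the direct sum over $n$ gives $K^{(\omega Y)}\sqsubseteq\bigoplus_nM_n\sqsubseteq V$.

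\smallskip\noindent\emph{Step 4.} We finish with the Eilenberg swindle. Let $W=K^{(\omega Y)}$. By Step 3, $V\cong W\oplus C$ for some $C$. Since $W\cong W\oplus W\cong W\oplus V$,
\[
V\cong W\oplus C\cong W\oplus W\oplus C\cong W\oplus V\cong W .
\]
This proves the proposition.
\end{Proof}

\para\label{CharP}
\begin{Theorem}
If ZF is consistent, then so is ZF together with the following statements:
\begin{enumerate}
\item[(i)] DC holds, and every set can be linearly ordered.
\item[(ii)] There is $Y\subseteq2^\omega$ such that $|Y|\neq|\omega Y|$, but $K^{(Y)}\cong K^{(\omega Y)}$ for every field $K$ of positive characteristic.
\end{enumerate}
\end{Theorem}

\begin{Proof}
Apply Proposition~\ref{Model} below to $\Lambda$, and use \ref{Swindle} in the resulting model.
\end{Proof}

In this model the dimension theorem holds for Hilbert spaces and over all subfields of $\C$, by \ref{Equiv}. BPI fails there by Halpern's theorem, and choice for families of countable sets fails by \ref{AllFields}. We conclude:

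\para
\begin{Corollary}
Assume that ZF is consistent, and let $K$ be a prime field. Then $\mathrm{ZF}+\ACf$ proves the dimension theorem over $K$ if and only if $K$ has characteristic $0$. The dimension theorems for Hilbert spaces and for real and complex vector spaces, taken together with DC, imply neither BPI nor the dimension theorem over any $\F_p$.
\end{Corollary}

\section{Real-Valued Dimension}\label{S.Trace}

\para A tracial state on $\cB(\calH)$ assigns a real number to each closed subspace of $\calH$, as a relative dimension. The first two questions of \cite[\S11]{BFK} ask whether $\cB(\calH)$ can be stably finite and yet have no tracial state, and whether there can be an infinite Cohen-finite set $X$ such that no finitely additive probability measure on $\cP(X)$ vanishes on singletons. (A set is \emph{Cohen-finite} if there is no sequence of distinct finite subsets of it.) It is shown in \cite[\S8.4]{BFK} that for any such $X$ the algebra $\cB(\ell^2(X))$ is stably finite and has no tracial state.

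A stably finite unital C*-algebra without a tracial state has since been constructed in ZFC \cite{OAIq}, but in ZFC no such algebra is of the form $\cB(\calH)$. Proposition~\ref{NoMeasure} below answers both questions affirmatively, and gives:

\para\label{NoTrace}
\begin{Theorem}
If ZF is consistent, then it is consistent with ZF that there is a set $X$ for which $\cB(\ell^2(X))$ is stably finite and has no tracial state.
\end{Theorem}

\section{Models of ZF}\label{S.Models}

We use symmetric extensions and permutation models as in \cite[Chapters~4--6]{Jec}. The ground model satisfies ZFC.

\subsection*{A Linearly Ordered Universe With Mass Transport}

The first model is a symmetric extension by a measure algebra. We make it linearly ordered by repeatedly adding random labels. An iteration serving a similar purpose, with other forcing, is due to Pincus \cite{Pin}; see also \cite{HS}. Labelling the classes of a random partition by independent reals is familiar from the theory of invariant random subgroups \cite{AGV}.

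\para Fix a countable group $\Lambda$, and let $D=\omega_1\times\Lambda$. Call the sets $\{i\}\times\Lambda$ the \emph{rows} of $D$. Let $G$ be the group of permutations of $D$ generated by the left translations of a single row and the transpositions of two rows. Then $|G|=\aleph_1$. For countable $E\subseteq\omega_1$, let $G_E$ be the pointwise stabilizer of $E\times\Lambda$. These subgroups generate a countably complete normal filter.

A \emph{$G$-algebra} is a probability measure algebra $(\bbB,\mu)$ with a measure-preserving action of $G$ in which every element is fixed by some $G_E$. The elements with the last property always form a closed subalgebra, so it is enough to check it on generators. The measure algebra $\bbB_0$ of $(2^\omega)^D$, with $G$ permuting the coordinates, is a $G$-algebra.

An \emph{admissible relation} over $\bbB$ is a map $(g,h)\mapsto[g\sim h]$ from $G\times G$ to $\bbB$ such that
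\begin{gather*}
[g\sim h]=[h\sim g],\qquad[g\sim h]\wedge[h\sim k]\leq[g\sim k],\\
k[g\sim h]=[kg\sim kh],
\end{gather*}
and such that, for some countable $E$, $[1\sim h]=1$ for all $h\in G_E$. A \emph{labelling} of it is a family of elements $b(g,n)\in\bbB$, for $g\in G$ and $n\in\omega$, with
\[
k\,b(g,n)=b(kg,n)\qquad\text{and}\qquad\bigwedge_n\bigl(b(g,n)\leftrightarrow b(h,n)\bigr)=[g\sim h].
\]

\para\label{Saturate}
\begin{Lemma}
There is a $G$-algebra $\bbB\supseteq\bbB_0$ in which every admissible relation has a labelling.
\end{Lemma}

\begin{Proof}
We first extend a given $G$-algebra $\mathbb A$ so that all admissible relations over $\mathbb A$ acquire labellings. Let $\mathcal R$ be the set of these relations and $\Omega$ the Stone space of $\mathbb A$. For each $u\in\Omega$ and each relation in $\mathcal R$, the condition $[g\sim h]\in u$ defines an equivalence relation on $G$.

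Let $\nu_u$ be the probability measure on $(2^\omega)^{\mathcal R\times G}$ obtained by giving each class of each of these equivalence relations its own independent, uniformly distributed element of $2^\omega$. The coordinate $r_{\sim,g}$ is the element given to the $\sim$-class of $g$.

Let $U$ be a clopen subset of $\Omega\times(2^\omega)^{\mathcal R\times G}$, with sections $U_u$. The function $u\mapsto\nu_u(U_u)$ is locally constant, since it involves only finitely many of the elements $[g\sim h]$. Integrating it over $\Omega$ defines a finitely additive measure on the clopen sets. By compactness this extends to a countably additive measure. Let $\mathbb A'\supseteq\mathbb A$ be its measure algebra.

Let $k\in G$ act by $(u,r)\mapsto(ku,r')$, where $r'_{\sim,kg}=r_{\sim,g}$. This preserves the measure, because $[kg\sim kh]\in ku$ exactly when $[g\sim h]\in u$. Almost surely $r_{\sim,g}=r_{\sim,h}$ on $[g\sim h]$, and $r_{\sim,g}\neq r_{\sim,h}$ off it. So the events $b(g,n)=\{r_{\sim,g}(n)=1\}$ form a labelling. If $E$ witnesses admissibility, then $b(gh,n)=b(g,n)$ for $h\in G_E$, so $gG_Eg^{-1}$ fixes $b(g,n)$. Hence $\mathbb A'$ is a $G$-algebra.

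Now let $\bbB_{\alpha+1}=\bbB_\alpha'$ for $\alpha<\omega_2$, and take the metric completion of the union at limit stages. The union $\bbB$ of this chain is already complete. An admissible relation over $\bbB$ takes at most $\aleph_1$ values, so they all lie in some $\bbB_\alpha$, and the relation has a labelling in $\bbB_{\alpha+1}$.
\end{Proof}

\para\label{Model}
\begin{Proposition}
For every countable group $\Lambda$ there is a symmetric extension $N$ in which:
\begin{enumerate}
\item[(i)] DC holds.
\item[(ii)] Every set injects into $2^\omega\times\theta$ for some ordinal $\theta$, and so can be linearly ordered.
\item[(iii)] $\Lambda$ acts freely on a set $Y\subseteq2^\omega$ for which there is no injection from $Y\times2$ to $Y$.
\end{enumerate}
\end{Proposition}

\begin{Proof}
Force with the algebra $\bbB$ of \ref{Saturate}. Let $N$ consist of the values of the hereditarily symmetric names, for the group $G$ and the filter generated by the $G_E$.

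(i) This is the argument of \cite{Kar}. Any countably many elements of $\bbB$ are fixed by a single $G_E$, so $N$ contains all reals of the full generic extension. Let $s$ be an $\omega$-sequence of elements of $N$ in that extension. By the countable chain condition there are a ground model sequence $(\dot x_m)$ of hereditarily symmetric names and a function $t\in\omega^\omega$ such that $s(n)$ is the value of $\dot x_{t(n)}$. The sequence of values of the $\dot x_m$ lies in $N$ because the filter is countably complete. As $t\in N$, we get $s\in N$. So $N$ is closed under $\omega$-sequences in a model of ZFC, and satisfies DC.

(ii) Let $A\in N$. Take a ground model sequence $(\dot x_\xi)_{\xi<\theta}$ of hereditarily symmetric names whose values include all elements of $A$. For each $\xi$,
\[
[g\sim h]=\bv{g\dot x_\xi=h\dot x_\xi}
\]
is an admissible relation. Choose a labelling of it. This gives symmetric names $\dot r_{\xi,g}$ for elements of $2^\omega$ with
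\[
k\dot r_{\xi,g}=\dot r_{\xi,kg}\qquad\text{and}\qquad\bv{\dot r_{\xi,g}=\dot r_{\xi,h}}=\bv{g\dot x_\xi=h\dot x_\xi}.
\]
The canonical name for the set of triples $(\xi,g\dot x_\xi,\dot r_{\xi,g})$, for $\xi<\theta$ and $g\in G$, is hereditarily symmetric, since $G$ permutes the triples. So $N$ contains a sequence of injections $f_\xi$ into $2^\omega$ whose domains cover $A$. Send $x\in A$ to $(f_\xi(x),\xi)$, where $\xi$ is least with $x\in\operatorname{dom}f_\xi$.

(iii) Let $y_d$, for $d\in D$, be the distinct random reals added by $\bbB_0$, and let $Y=\{y_d:d\in D\}$. The formula $\lambda y_{(i,\gamma)}=y_{(i,\gamma\lambda^{-1})}$ defines a free action of $\Lambda$ on $Y$. Right translations commute with $G$, so the action lies in $N$.

We rule out an injection by the mass transport principle (cf.\ \cite{BLPS}). Suppose that $G_E$ fixes the name $\dot f$, and that
\[
q=\bv{\dot f\text{ is an injection from }\dot Y\times2\text{ to }\dot Y}
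\]
is nonzero. Then $G_E$ fixes $q$. For $j<2$ and $d,d'\in D$ put
\[
m_j(d,d')=\mu\bigl(q\wedge\bv{\dot f(\dot y_d,j)=\dot y_{d'}}\bigr).
\]
We have $m_j(gd,gd')=m_j(d,d')$ for $g\in G_E$, and
\begin{equation}\label{Mass}
\sum_{d'}m_j(d,d')=\mu(q),\qquad\sum_{j<2}\sum_dm_j(d,d')\leq\mu(q).
\end{equation}
Fix $i\notin E$ and let $d=(i,1)$. If $d'$ is not in row $i$, then elements of $G_E$ that fix $d'$ move $d$ to infinitely many different points. The second sum in \eqref{Mass} is finite, so $m_j(d,d')=0$. Using left translations of row $i$, we get
\[
\mu(q)=\sum_{\gamma\in\Lambda}m_j\bigl((i,1),(i,\gamma)\bigr)=\sum_{\gamma\in\Lambda}m_j\bigl((i,\gamma^{-1}),(i,1)\bigr).
\]
Adding these equations for $j=0,1$ and using \eqref{Mass} gives $2\mu(q)\leq\mu(q)$, a contradiction.
\end{Proof}

\subsection*{A Set Without a Diffuse Measure}

\para\label{NoMeasure}
\begin{Proposition}
If ZF is consistent, then it is consistent with ZF that there is an infinite set $X$ such that $\cP(X)$ is Dedekind-finite and carries no finitely additive probability measure vanishing on singletons. In particular, $X$ is Cohen-finite.
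\end{Proposition}

\begin{Proof}
Identify a set $X$ of atoms with the binary tree $2^{<\omega}$. Let $\mathcal A$ be the algebra of subsets generated by the cones $\{t:t\supseteq s\}$. Its members are the finite disjoint unions of cones and singletons. Write $U\cong U'$ if some bijection from $U$ to $U'$ induces an isomorphism of the restrictions of $\mathcal A$.

Every cone is isomorphic to $X$. The map that sends $0^n$ to $0^{n+1}$ and fixes all other nodes changes each member of $\mathcal A$ by a finite set. So it shows that $X$ is isomorphic to $X\setminus\{\emptyset\}$, the union of two cones. Thus $X\cong X+X$ and $X\cong X+X+1\cong X+1$. It follows that all infinite members of $\mathcal A$ are isomorphic.

Form the permutation model given by the group of all permutations preserving $\mathcal A$. The filter is generated by the subgroups $G_\pi$, where $\pi\subseteq\mathcal A$ is a finite partition of $X$ and $G_\pi$ maps each cell onto itself. Every member of $\mathcal A$ is in the model. The group $G_\pi$ contains all transpositions within a cell, so it fixes only finitely many subsets of $X$. Hence $\cP(X)$ is Dedekind-finite in the model.

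Suppose that $\mu$ is a measure as in the statement, fixed by $G_\pi$. Some cell $U$ of $\pi$ has positive measure, and it must be infinite. Partition $U$ into infinite sets $U_0,U_1,U_2\in\mathcal A$. Elements of $G_\pi$ carry $U_0$ to each of $U_1$, $U_2$, and $U_0\cup U_1$. So these four sets have the same measure, which must be $0$. This contradicts $\mu(U)>0$.

The assertion about $X$ quantifies only over $\cP^{\omega+\omega}(X)$. It therefore transfers to a model of ZF by the Jech--Sochor Embedding Theorem \cite[Theorem~6.1]{Jec}.
\end{Proof}

\section{Problems}\label{S.Problems}

Theorem~\ref{Equiv} gives the exact strength of the dimension theorem for families. For a single space we have proved only that \ACf{} suffices.

\para
\begin{Question}
What is the exact strength of the dimension theorem for a single Hilbert space?
\end{Question}

The proof of \ref{Frac} uses selectors only to count the sets $E_{n,k}$ in two ways. For that purpose it would be enough to know, simultaneously for a sequence of families $(A_i)$ of finite sets, that $\sum_iA_i$ is equipotent with $\sum_i|A_i|$. Lutz \cite{Lutz} studies this principle for sets of a fixed size.

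\para
\begin{Question}
Does \ACf{} imply the dimension theorem over every field of characteristic $0$?
\end{Question}

Our proof needs an embedding of the field in $\C$. For a general field, the coefficients in different blocks generate countable subfields, and we do not know how to choose embeddings of all of them at once.

\end{document}
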